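\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathpazo,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vv}{\upsilon}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newcommand{\Hom}{\mathsf{Hom}}
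\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\jump}{\mathsf{j}}
\newcommand{\tD}{\tilde\Delta}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\title{The circle quantum group and the subdivision of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sala and Schiffmann that $\U_\vv(\slf(S^1_\Q))$ is a direct limit of quantum affine algebras, and is the reduced Drinfeld double of the composition Hall algebra at the stacky point of an infinite root stack. Subdividing an arc changes the coproduct only by terms whose right-hand degree jumps upward at the new points. This observation identifies the double. It also reduces every injectivity statement to the absence of primitive elements of height at least two, which we deduce from the square of the antipode and a $2\times 2$ determinant. The algebraic half of the theorem is proved without Hall algebras.
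\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sala and Schiffmann \cite{SS} attached to the circle a quantum group whose generators are indexed by intervals. They identified its rational form in two ways: as a direct limit of quantum affine algebras, and as the double of a Hall algebra of torsion sheaves on an infinite root stack. The purpose of this note is to obtain both identifications from one elementary argument. We state the algebraic result first, then the result on Hall algebras, and then compare our proof with earlier ones.

\subsection{Definition of $\U_\vv(\slf(S^1))$}

Let $S^1\coloneqq\R/\Z$ and $S^1_\Q\coloneqq\Q/\Z$. Fix a field $\K\subseteq\C$ and a nonzero element $\vv^{1/2}\in\K$ which is not a root of unity. We write
\[
\{x,y\}\coloneqq \vv^{1/2}xy-\vv^{-1/2}yx\ ,\qquad \kappa\coloneqq\vv^{-1/2}(\vv-\vv^{-1})\ .
\]
Let $A\subseteq S^1$. An \emph{$A$-interval} is an interval $J=[a,b[$ of $S^1$ with distinct endpoints $a,b\in A$, and $\chi_J$ is its characteristic function. Two intervals $I=[a,b[$ and $J=[b,c[$ are \emph{consecutive} if they are disjoint and $I\cup J\neq S^1$. Let $\Lambda_A$ be the group of right-continuous step functions $S^1\to\Z$ with finitely many discontinuities, all in $A$. Denoting one-sided limits by $f_\pm$, put
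\[
\langle f,g\rangle\coloneqq\sum_x f_-(x)\big(g_-(x)-g_+(x)\big)\ ,\qquad (f,g)\coloneqq\langle f,g\rangle+\langle g,f\rangle\ .
\]

\begin{definition}\label{def:U}
Let $A$ have at least three points. The $\K$-algebra $\U(A)$ has generators $E_J,F_J$, for $J$ an $A$-interval, and $K_f$, for $f\in\Lambda_A$. With $K_J\coloneqq K_{\chi_J}$, its relations are as follows.
\begin{itemize}
\item \emph{Drinfeld--Jimbo relations}:
\begin{gather}
K_0=1,\quad K_fK_g=K_{f+g},\quad K_fE_J=\vv^{(f,\chi_J)}E_JK_f,\quad K_fF_J=\vv^{-(f,\chi_J)}F_JK_f,\label{eq:K}\\
[E_J,F_J]=\frac{K_J-K_J^{-1}}{\vv-\vv^{-1}},\qquad [E_I,F_J]=0\ \text{ if } I\cap J=\emptyset.\label{eq:EF}
\end{gather}
\item \emph{Join relations}: for $I,J$ consecutive,
\begin{equation}\label{eq:join}
E_{I\cup J}=\{E_I,E_J\},\qquad F_{I\cup J}=-\{F_I,F_J\}.
\end{equation}
\item \emph{Nest relations}: for $Y=E$ and for $Y=F$,
\begin{equation}\label{eq:nest}
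[Y_I,Y_J]=0\ \text{ if }\overline I\cap\overline J=\emptyset,\qquad
\vv^{\langle\chi_I,\chi_J\rangle}Y_IY_J=\vv^{\langle\chi_J,\chi_I\rangle}Y_JY_I\ \text{ if } I\subseteq J.
\end{equation}
\end{itemize}
We set $\U_\vv(\slf(S^1))\coloneqq\U(S^1)$ and $\U_\vv(\slf(S^1_\Q))\coloneqq\U(S^1_\Q)$.
\end{definition}

This is \cite[Definition~1.1]{SS}, with the group generated by the $K_J$ written as $\Lambda_A$. The algebra is graded by $\deg E_J=\chi_J=-\deg F_J$ and $\deg K_f=0$.

\begin{theorem}\label{thm:limit}
\leavevmode
\begin{enumerate}
\item If $A$ has $n$ points, $3\leq n<\infty$, then $\U(A)\simeq\U_\vv(\slh(n))$.
\item If $A\subseteq B$, the natural map $\U(A)\to\U(B)$ is injective.
\item Cutting each of $n\geq2$ equal arcs into $k$ equal parts defines embeddings
\[
\Omega_{kn,n}\colon\U_\vv(\slh(n))\to\U_\vv(\slh(kn))\ ,
\]
whose direct limit is $\U_\vv(\slf(S^1_\Q))$.
\item The algebras $\U_\vv(\slh(+\infty))$ and $\U_\vv(\slh(\infty))$ embed in $\U_\vv(\slf(S^1_\Q))$.
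\end{enumerate}
\end{theorem}

Parts (3) and (4) are \cite[Theorem~1.3]{SS}. By (2), the rational form may equally be defined as a subalgebra of $\U_\vv(\slf(S^1))$, as it is in \cite[Definition~1.2]{SS}. Along the way we shall see that $\U(A)$ is a topological bialgebra, with $\tD(K_f)=K_f\otimes K_f$ and
\begin{equation}\label{eq:coproduct}
\begin{aligned}
\tD(E_{[a,b[})&=E_{[a,b[}\otimes1+\kappa\sum_{c\in A\cap\,]a,b[}E_{[a,c[}K_{[c,b[}\otimes E_{[c,b[}+K_{[a,b[}\otimes E_{[a,b[}\ ,\\
\tD(F_{[a,b[})&=1\otimes F_{[a,b[}-\kappa\sum_{c\in A\cap\,]a,b[}F_{[c,b[}\otimes F_{[a,c[}K_{[c,b[}^{-1}+F_{[a,b[}\otimes K_{[a,b[}^{-1}\ .
\end{aligned}
\end{equation}

\subsection{$\U_\vv(\slf(S^1_\Q))$ and Hall algebras}

Let $X$ be a smooth projective curve over $\F_q$ with a rational point $p$. Let $X_n$ be its $n$-th root stack at $p$, and $X_\infty$ the inverse limit of these stacks. In Section~\ref{sec:hall} we attach to $A$ a category $\Tcal_A$ of quiver representations, containing an object $\Scal_J$ for each $A$-interval, and its extended Hall algebra $\Hbf(A)$. For $A=S^1_\Q$ it is the category $\Tor_{p_\infty}(X_\infty)$ of torsion sheaves at the stacky point. Let $\U^{\geq}(A)\subset\U(A)$ be generated by the $E_J$ and the $K_f$.

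\begin{theorem}\label{thm:hall}
Suppose that $\vv^2=q$.
\begin{enumerate}
\item The algebra $\U^{\geq}(A)$ is presented by those relations of Definition~\ref{def:U} which do not involve the $F_J$. The assignment $E_J\mapsto\vv^{1/2}1_{\Scal_J}$, $K_f\mapsto K_f$ is an isomorphism onto a topological sub-bialgebra $\Cbf(A)$ of $\Hbf(A)$.
\item For $n\geq 2$, it identifies $\U^{\geq}_\vv(\slh(n))$ with the composition algebra $\Cbf_n$ of $\Tor_{p_n}(X_n)$, and $\Omega_{kn,n}$ with pullback along $X_{kn}\to X_n$. In particular, $\Cbf_\infty\coloneqq\varinjlim\Cbf_n$ equals $\Cbf(S^1_\Q)$.
\item The reduced Drinfeld double of $\Cbf(A)$ is isomorphic to $\U(A)$ as a topological bialgebra.
\end{enumerate}
\end{theorem}

For $A=S^1_\Q$ this is \cite[Theorem~1.5]{SS}, together with the two presentation theorems of \cite[Section~6.2.1]{SS}. The applications in \cite{SS} to Hecke operators on vector bundles are a separate subject, which we do not treat.

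\subsubsection*{Earlier proofs}

In \cite{SS}, the algebraic statements are obtained through Hall algebras. The argument rests on Ringel's theorem on the composition algebra of a cyclic quiver \cite{R}, on Green's theorem \cite{G}, on Xiao's description of the double \cite{X} and, for Theorem~\ref{thm:limit}(4), on an embedding theorem of Burban and Schiffmann for doubles \cite[Theorem~3.3]{BS}. Appel and Sala \cite{AS}, building on \cite{ASS}, obtain colimit realizations of general continuum quantum groups with a formal parameter. The closest later work is that of Li \cite{Li}. With Hall algebras as a main tool, he shows that edge contraction gives embeddings of quantum groups in all types, and studies their compatibility with coproducts.

\subsubsection*{The present proof}

We assume none of these results, nor the nondegeneracy of the Drinfeld pairing. Apart from short verifications, the proof consists of two facts.
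\begin{itemize}
\item The positive part of $\U_\vv(\slh(n))$ has no primitive element of height at least two (Proposition~\ref{prop:primitive}).
\item Subdivision commutes with the coproduct up to terms whose right-hand degree jumps upward at the new points (Lemma~\ref{lem:jump}).
\end{itemize}
The first fact gives a criterion for injectivity, which applies to the map into the Hall algebra. By the second, it also applies to the subdivision maps, although these are not maps of coalgebras. The second fact moreover constructs the coproduct of the limit, and shows that the infinite sums in \eqref{eq:coproduct} add nothing to the relations of the double.

The first fact is known: it is a form of the quantum Gabber--Kac theorem, for which see \cite[Chapter~33]{L1} and \cite{HS}. Our proof follows the plan of Gabber and Kac \cite{GK}, who play a quadratic equation for the degree of a relation against linear inequalities, but it needs no Casimir operator, Verma module or Weyl group. The equation comes from the square of the antipode, that is, from the full twist, whose role for defining relations appears in \cite{F}. The inequalities come from a variant of a growth argument of Rosso \cite{Ro}. From \cite{SS} we take the observation that the join and nest relations contain the Serre relations, and from Kuwagaki's appendix to it the use of arbitrary finite subsets of the circle. Our proof of Green's formula is the linear algebra argument available for quivers, as in \cite{L2}.

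\subsection*{Contents of the paper}

Section~\ref{sec:affine} concerns a single quantum affine algebra. Section~\ref{sec:subdivision} compares different subdivisions of the circle and proves Theorem~\ref{thm:limit}(2),(3). Section~\ref{sec:hall} proves Theorem~\ref{thm:hall}. Section~\ref{sec:comparison}, which is independent of Section~\ref{sec:hall}, proves Theorem~\ref{thm:limit}(4).

\subsection*{Notation and conventions}

The coefficient ring of \cite{SS} is $\Q[\vv]/(\vv^2-q)$. Once we adjoin the element $\vv^{1/2}$ which occurs in the relations, it is a product of number fields, and our results apply to each factor.

We write $B[f]$ for the degree $f$ part of a graded algebra $B$. A \emph{topological bialgebra} is a graded algebra with a counit and a coproduct
\[
\tD=(\tD_{f,g})\colon B[h]\to\prod_{f+g=h}B[f]\otimes B[g]
\]
for which the bialgebra axioms hold in each multidegree, as identities between finite sums. This is the structure which \cite{SS} constructs and calls a topological Hopf algebra. We use antipodes only at finite level.

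\section{Preliminaries on quantum affine algebras}\label{sec:affine}

\subsection{The Drinfeld--Jimbo presentation}

A set $P\subset S^1$ of $n\geq2$ points cuts the circle into $n$ intervals, which we call its \emph{arcs}. Their characteristic functions form a basis of $\Lambda_P$, and the numbers $(\chi_I,\chi_J)$ form the Cartan matrix of type $A_{n-1}^{(1)}$. The \emph{height} $\hgt\beta$ of $\beta\in\Lambda_P$ is the sum of its coordinates in this basis.

The algebra $\U_P=\U_\vv(\slh(n))$ has generators $E_I,F_I$, for $I$ an arc, and $K_f$, for $f\in\Lambda_P$. Its relations are \eqref{eq:K} and \eqref{eq:EF} for arcs, the Serre relations
\[
(\ad E_I)^{1-(\chi_I,\chi_J)}(E_J)=0\quad(I\neq J),\qquad\text{where }(\ad E_I)(y)\coloneqq E_Iy-\vv^{(\chi_I,\deg y)}yE_I\ ,
\]
and the same polynomial identities in the $F_I$. We use two textbook facts about it.\footnote{See \cite[Section~2.2 and Theorem~2.3]{H}. There the field is $\C$ and the Cartan part is larger. Since $\U_P$ is spanned by $\U_P^-\,\K[\Lambda_P]\,\U_P^+$, it embeds in that algebra and inherits both statements.}
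\begin{itemize}
\item It is a Hopf algebra, with $\Delta^P(K_f)=K_f\otimes K_f$ and
\[
\Delta^P(E_I)=E_I\otimes1+K_I\otimes E_I\ ,\qquad\Delta^P(F_I)=1\otimes F_I+F_I\otimes K_I^{-1}\ .
\]
\item Multiplication is a bijection $\U_P^-\otimes\K[\Lambda_P]\otimes\U_P^+\to\U_P$, where $\U_P^+$ and $\U_P^-$ are the algebras on the $E_I$ and on the $F_I$ presented by the Serre relations.
\end{itemize}
Put $\U_P^{\geq}\coloneqq\U_P^+\,\K[\Lambda_P]$. Both $\U_P$ and $\U(A)$ have an involutive automorphism
\[
\omega\colon\ E_J\mapsto-F_J,\quad F_J\mapsto-E_J,\quad K_f\mapsto K_f^{-1},
\]
and $\omega$ exchanges $\Delta^P$ with the opposite coproduct.

\subsection{Primitive elements}

For $x\in\U_P^+[\beta]$, the component $\Delta^P_{f,g}(x)$ of bidegree $(f,g)$ lies in $\U_P^+[f]K_g\otimes\U_P^+[g]$. The two extreme components are $x\otimes1$ and $K_\beta\otimes x$. We call $x$ \emph{primitive} if $\Delta^P(x)$ is their sum.

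\begin{proposition}\label{prop:primitive}
If $x\in\U_P^+[\beta]$ is primitive and $\hgt\beta\geq2$, then $x=0$.
\end{proposition}

\begin{proof}
Suppose that $x\neq0$, and put $\ell\coloneqq\hgt\beta$. Since $x$ is primitive, the antipode satisfies $S(x)=-K_\beta^{-1}x$, and so
\[
S^2(x)=K_\beta^{-1}xK_\beta=\vv^{-(\beta,\beta)}x\ .
\]
The same computation gives $S^2(E_I)=\vv^{-2}E_I$. As $S^2$ is multiplicative, $S^2(x)=\vv^{-2\ell}x$. Hence $(\beta,\beta)=2\ell>0$, and there is an arc $I$ with $m\coloneqq(\beta,\chi_I)>0$. Put $e\coloneqq E_I$.

In any word, the Serre relations let us push powers of $e$ to the right until each other letter is immediately preceded by at most two $e$'s. Thus $\dim\U_P^+[\beta+k\chi_I]\leq3^\ell\,\ell!$ for all $k$. For large $k$ there is therefore a nontrivial linear relation
\begin{equation}\label{eq:relation}
\sum_{a=0}^kc_a\,e^axe^{k-a}=0\ .
\end{equation}
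Choose one with $k$ minimal. Then $k\geq1$, and the elements $e^{a-1}xe^{k-a}$, $1\leq a\leq k$, are linearly independent.

Write $(a)\coloneqq(\vv^{2a}-1)/(\vv^2-1)$ and $\gamma\coloneqq\beta+(k-1)\chi_I$. In the expansion of $\Delta^P(e)^a\Delta^P(x)\Delta^P(e)^b$, a tensor factor of degree $\chi_I$ cannot contain $x$, because $\ell\geq2$. So for $a+b=k$ we have
\begin{align*}
\Delta^P_{\chi_I,\gamma}(e^axe^b)&=eK_\gamma\otimes\big((a)\,e^{a-1}xe^b+\vv^{m+2a}(b)\,e^axe^{b-1}\big)\ ,\\
\Delta^P_{\gamma,\chi_I}(e^axe^b)&=\big(\vv^{m+2b}(a)\,e^{a-1}xe^b+(b)\,e^axe^{b-1}\big)K_I\otimes e\ .
\end{align*}
Apply both maps to \eqref{eq:relation} and take the coefficient of $e^{a-1}xe^{k-a}$. For $1\leq a\leq k$ we obtain
\[
\begin{pmatrix}1&\vv^{m+2a-2}\\ \vv^{m+2k-2a}&1\end{pmatrix}
\begin{pmatrix}(a)\,c_a\\ (k-a+1)\,c_{a-1}\end{pmatrix}=0\ .
\]
The determinant $1-\vv^{2(m+k-1)}$ is nonzero, since $m+k-1>0$. Hence every $c_a$ vanishes, a contradiction.
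\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\psi$ be a degree-preserving homomorphism from $\U_P^{\geq}$ to a $\Lambda_{S^1}$-graded algebra. Suppose that $\psi(E_I)\neq0$ for every arc $I$, and that $\psi(x)=0$ implies $(\psi\otimes\psi)\Delta^P(x)=0$. Then $\psi$ is injective on $\U_P^+$.
\end{corollary}

\begin{proof}
Otherwise, take a nonzero homogeneous $x\in\U_P^+\cap\ker\psi$ of least height. This height is at least two. If $f+g=\deg x$ and both $f$ and $g$ have positive height, then $\psi\otimes\psi$ is injective on $\U_P^+[f]K_g\otimes\U_P^+[g]$, by minimality and because $\psi(K_g)$ is invertible. Hence $\Delta^P_{f,g}(x)=0$. So $x$ is primitive, contrary to Proposition~\ref{prop:primitive}.
\end{proof}

\subsection{The presentation by intervals}

The following is Theorem~\ref{thm:limit}(1).

\begin{proposition}\label{prop:presentation}
If $3\leq|P|<\infty$, the identity on the generators of $\U_P$ defines an isomorphism $\U_P\to\U(P)$. Moreover, $\U_P^{\geq}$ is presented by the relations of $\U(P)$ which do not involve the $F_J$.
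\end{proposition}

\begin{proof}
Two distinct arcs either have disjoint closures or are consecutive in some order. For consecutive $I,J$, the two Serre relations between $x=E_I$ and $y=E_J$ can be written as
\begin{equation}\label{eq:serre}
x\{x,y\}=\vv\{x,y\}x\ ,\qquad\{x,y\}y=\vv\,y\{x,y\}\ .
\end{equation}
In view of \eqref{eq:join}, these are the nest relations for $I,J\subset I\cup J$. So the map exists, and it is surjective by \eqref{eq:join}. To invert it, we construct the interval generators inside $\U_P$ and check their relations.

Let $e_1,\dots,e_r$ be the generators $E_I$ of the successive arcs of a $P$-interval $J$. Since $J\neq S^1$, the elements $e_i$ and $e_j$ commute for $|i-j|>1$. Whenever $xz=zx$, we have
\begin{equation}\label{eq:assoc}
\{\{x,y\},z\}=\{x,\{y,z\}\}=\vv\,xyz-yxz-xzy+\vv^{-1}zyx\ .
\end{equation}
Hence all bracketings of $e_1,\dots,e_r$, in this order, give the same element. Call it $E_J$. The join relations and the first nest relation then hold.

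The exponents in the second nest relation are additive in $\chi_I$, so it suffices to treat an arc $I\subsetneq J$. We must show that
\[
e_1E_J=\vv E_Je_1\ ,\qquad E_Je_r=\vv\,e_rE_J\ ,\qquad[e_i,E_J]=0\quad(1<i<r)\ .
\]
The first two identities follow from \eqref{eq:serre}, on bracketing $e_1,e_2$, respectively $e_{r-1},e_r$, first. For the third, bracket $(x,y,z)=(e_{i-1},e_i,e_{i+1})$ first. The commutator of $y$ with \eqref{eq:assoc} is
\[
\vv\,(yxy\,z-x\,yzy)+\vv^{-1}(yzy\,x-z\,yxy)-[y^2,xz]\ .
\]
We have $(\vv+\vv^{-1})\,yty=y^2t+ty^2$ for $t=x,z$. So both parentheses equal $[y^2,xz]/(\vv+\vv^{-1})$, and the commutator vanishes. No $F_I$ has been used so far, which proves the second assertion.

Put $F_J\coloneqq-\omega(E_J)$. The only relation which is not now evident is the formula for $[E_J,F_J]$. We prove it by induction on $r$. Write $J=J_1\cup J_2$ with $J_1,J_2$ consecutive, and abbreviate the indices to $1,2$. Since $(\chi_{J_1},\chi_{J_2})=-1$, the induction hypothesis gives
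\[
[E_J,F_1]=\{[E_1,F_1],E_2\}=-\vv^{1/2}E_2K_1^{-1}\ ,\qquad[E_J,F_2]=\{E_1,[E_2,F_2]\}=\vv^{-1/2}E_1K_2\ .
\]
Therefore
\begin{align*}
[E_J,F_J]&=\vv^{1/2}\{E_2K_1^{-1},F_2\}-\vv^{-1/2}\{F_1,E_1K_2\}\\
&=[E_2,F_2]K_1^{-1}+[E_1,F_1]K_2=\frac{K_J-K_J^{-1}}{\vv-\vv^{-1}}\ .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:coproduct}
If $3\leq|P|<\infty$, then $\Delta^P$ is given on all $P$-intervals by the formulas \eqref{eq:coproduct} with $A=P$.
\end{lemma}

\begin{proof}
By applying $\omega$, it suffices to treat $E_{[a,b[}$. We use induction on the number of arcs. Let $[d,b[$ be the last arc, with $d\neq a$. Then $\Delta^P(E_{[a,b[})=\{\Delta^P(E_{[a,d[}),u+u'\}$, where $u=E_{[d,b[}\otimes1$ and $u'=K_{[d,b[}\otimes E_{[d,b[}$. The first term of $\Delta^P(E_{[a,d[})$ contributes
\[
\{E_{[a,d[}\otimes1,u+u'\}=E_{[a,b[}\otimes1+\kappa\,E_{[a,d[}K_{[d,b[}\otimes E_{[d,b[}\ .
\]
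Every other term has the form $t=yK_{[c,d[}\otimes E_{[c,d[}$, where $y=1$ if $c=a$ and $y=\kappa E_{[a,c[}$ otherwise. This $y$ commutes with $E_{[d,b[}$ and $K_{[d,b[}$. Hence $\{t,u\}=0$ and $\{t,u'\}=yK_{[c,b[}\otimes E_{[c,b[}$, as required.
\end{proof}

\section{Relations between different subdivisions}\label{sec:subdivision}

\subsection{The subdivision maps}

Let $P\subseteq Q$ be finite. If $|P|\geq3$, Proposition~\ref{prop:presentation} gives a homomorphism
\[
\Omega=\Omega_{Q,P}\colon\U_P\to\U_Q\ ,\qquad E_I\mapsto E_I,\quad F_I\mapsto F_I,\quad K_f\mapsto K_f\ .
\]
We also allow $|P|=2$, provided that $Q$ cuts both arcs $I,J$ of $P$. In that case we must check that $(\ad E_I)^3(E_J)=0$ in $\U_Q$; the other Serre relations follow by symmetry. Cutting $J$ once gives $E_J=\{y,z\}$, where $(\ad E_I)^2$ kills $y$ and $z$ by \eqref{eq:serre}. Since $\ad E_I$ is a twisted derivation, its cube kills $yz$ and $zy$.

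The \emph{total jump outside $P$} is the additive function
\[
\jump_P(g)\coloneqq\sum_{c\notin P}\big(g_+(c)-g_-(c)\big)\ .
\]
It vanishes on $\Lambda_P$. We call a tensor of bidegree $(f,g)$ \emph{$P$-positive} if $\jump_P(g)>0$.

\begin{lemma}\label{lem:jump}
For every $x\in\U_P$,
\[
\Delta^Q(\Omega x)=(\Omega\otimes\Omega)\Delta^P(x)+(P\text{-positive terms})\ .
\]
\end{lemma}

\begin{proof}
The terms of $(\Omega\otimes\Omega)\Delta^P(x)$ have $\jump_P(g)=0$. As $\jump_P$ is additive, the elements $x$ satisfying the lemma form a subalgebra. It contains the $K_f$. If $[a,b[$ is an arc of $P$, Lemma~\ref{lem:coproduct} shows that the extra terms for $E_{[a,b[}$ and $F_{[a,b[}$ have $g=\chi_{[c,b[}$ and $g=-\chi_{[a,c[}$ respectively, with $c\notin P$. In both cases $\jump_P(g)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(2),(3)]
By Lemma~\ref{lem:jump}, $\Omega x=0$ implies $(\Omega\otimes\Omega)\Delta^P(x)=0$. Also $E_J\neq0$ in $\U_Q$ for every $Q$-interval $J$. Indeed, if $J$ is not an arc, then $\Delta^Q(E_J)$ has a component $\kappa E_{[a,c[}K_{[c,b[}\otimes E_{[c,b[}$, which is nonzero by induction. Corollary~\ref{cor:criterion} shows that $\Omega$ is injective on $\U_P^+$. It commutes with $\omega$, so it is injective on $\U_P^-$. By the triangular decomposition, it is injective on $\U_P$.

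Each generator and each relation in Definition~\ref{def:U} involves finitely many points. So $\U(A)$ is the direct limit of the $\U_P$ over the finite subsets $P\subseteq A$ with $|P|\geq3$. The transition maps are injective, which gives (2). The sets $P_n\coloneqq\frac1n\Z/\Z$ are cofinal among the finite subsets of $S^1_\Q$, which gives (3) with $\Omega_{kn,n}\coloneqq\Omega_{P_{kn},P_n}$.
\end{proof}

\subsection{The coproduct of the limit}\label{sec:limitcoproduct}

We now regard $\U(A)$ as the union of these $\U_P$. Define $\tD_{f,g}(x)\coloneqq\Delta^Q_{f,g}(x)$, for any finite $Q\subseteq A$ such that $x\in\U_Q$ and $f,g\in\Lambda_Q$. By Lemma~\ref{lem:jump}, this does not depend on $Q$, and for $x\in\U_P$ we have
\begin{equation}\label{eq:stable}
\tD(x)=\Delta^P(x)+(P\text{-positive terms, possibly infinitely many})\ .
\end{equation}
Lemma~\ref{lem:coproduct} gives the formulas \eqref{eq:coproduct}.

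The axioms of a topological bialgebra follow from \eqref{eq:stable} alone. Given $x,y$ and a bidegree $(f,g)$, choose $P$ with $x,y\in\U_P$ and $f,g\in\Lambda_P$. No $P$-positive term of $\tD(x)$ or $\tD(y)$ contributes to the $(f,g)$-component of $\tD(x)\tD(y)$. That component is therefore a finite sum, equal to $\Delta^P_{f,g}(xy)=\tD_{f,g}(xy)$. Likewise, each component of the coassociativity and counit axioms is an identity for some $\Delta^P$.

\section{The Hall algebra at the stacky point}\label{sec:hall}

\subsection{Preliminaries on Hall algebras}

In this section $\vv^2=q$. For $P$ finite, consider the cyclic quiver whose vertices are the arcs of $P$, with one arrow $[a,b[\,\to[b,c[$ for each $b\in P$. Let $\Tcal_P$ be the category of its finite-dimensional nilpotent representations over $\F_q$. Dimension vectors are elements of $\Lambda_P$, and the Euler form is $\langle\cdot,\cdot\rangle$. In forms and subscripts we write $M$ for $\dim M$. The object $\Scal_J$ has the space $\F_q$ on the arcs of $J$, identity maps between them, and zero elsewhere.

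For $P\subseteq Q$, inserting identity maps at the new points identifies $\Tcal_P$ with the full subcategory of $\Tcal_Q$ on which the arrows in $Q\setminus P$ are invertible. This subcategory is closed under kernels, cokernels and extensions. Let $\Tcal_A$ be the direct limit of the $\Tcal_P$ for $P\subseteq A$.

Root stacks enter only through the following dictionary \cite{BV,TV}. If $t$ is a local parameter at $p$, then $\Tor_{p_n}(X_n)$ is the category of $\frac1n\Z/\Z$-graded $\F_q[[t^{1/n}]]$-modules of finite length, which is $\Tcal_{P_n}$. Pullback to $X_{kn}$ is extension of scalars. It repeats each graded piece $k$ times, so it is the functor just described. Thus $\Tor_{p_\infty}(X_\infty)\coloneqq\varinjlim\Tor_{p_n}(X_n)$ is $\Tcal_{S^1_\Q}$.

For finitely supported functions $u,u'$ on the isomorphism classes of $\Tcal_A$, put
\[
(u*u')(V)\coloneqq\sum_{L\subseteq V}u(V/L)\,u'(L)\ ,\qquad
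\overline u(M,N)\coloneqq\frac1{|\Ext^1(M,N)|}\sum_{\xi\in\Ext^1(M,N)}u(V_\xi)\ ,
\]
where $V_\xi$ is the middle term of $\xi$. The extended Hall algebra $\Hbf(A)$ has the basis $1_MK_f$, with $f\in\Lambda_A$, and is graded by $\dim M$. The $K_f$ multiply as in $\Lambda_A$ and are group-like. The remaining structure, including Green's pairing, is given by
\begin{gather*}
1_M1_N=\vv^{\langle M,N\rangle}\,1_M*1_N\ ,\qquad K_f1_M=\vv^{(f,M)}1_MK_f\ ,\\
\tD(u)=\sum_{M,N}\vv^{-\langle M,N\rangle}\,\overline u(M,N)\,1_MK_N\otimes1_N\ ,\qquad
(1_MK_f,1_NK_g)_G=\frac{\delta_{M,N}\,\vv^{(f,g)}}{|\mathsf{Aut}(M)|}\ ,
\end{gather*}
and $\tD(uK_f)=\tD(u)(K_f\otimes K_f)$. The algebra $\Hbf(A)$ is the union of the subalgebras $\Hbf(P)$, and we write $\Delta^P$ for the coproduct of $\Hbf(P)$. We use the formal properties of this construction \cite[Lecture~1]{S}: the product is associative, $\Delta^P$ is coassociative, and $(xx',y)_G=(x\otimes x',\Delta^Py)_G$.

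\begin{lemma}\label{lem:green}
Each $\Hbf(P)$ is a bialgebra, and \eqref{eq:stable} holds for $x\in\Hbf(P)$. Consequently $\Hbf(A)$ is a topological bialgebra.
\end{lemma}

\begin{proof}
For $M,N\in\Tcal_P$, put $\Hom_0(M,N)\coloneqq\bigoplus_I\Hom(M_I,N_I)$ and $\Hom_1(M,N)\coloneqq\bigoplus_{I\to J}\Hom(M_I,N_J)$. The difference of their dimensions is $\langle M,N\rangle$. Using $\xi\in\Hom_1(M,N)$ as an off-diagonal block defines an extension $V_\xi$ on the space $M\oplus N$. This gives a linear surjection onto $\Ext^1(M,N)$, so we may compute $\overline u(M,N)$ by averaging over $\Hom_1(M,N)$.

In $\overline{u*u'}(M,N)$, exchange this average with the sum over graded subspaces $L\subseteq M\oplus N$. Let $N'=L\cap N$, and let $M'$ be the image of $L$ in $M$. If $L$ contributes, these are subrepresentations; put $M''=M/M'$ and $N''=N/N'$. Given $M'$ and $N'$, there are $|\Hom_0(M',N'')|$ subspaces $L$. They contribute equally, since a change of the splitting $M\oplus N$ carries $L$ to $M'\oplus N'$ and translates $\xi$. The subspace $M'\oplus N'$ is a subrepresentation of $V_\xi$ exactly when $\xi(M')\subseteq N'$, which has probability $|\Hom_1(M',N'')|^{-1}$. Such $\xi$ map linearly onto $\Hom_1(M'',N'')\oplus\Hom_1(M',N')$. Hence
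\[
\overline{u*u'}(M,N)=\sum_{M'\subseteq M,\ N'\subseteq N}q^{\langle M',N''\rangle}\,\overline u(M'',N'')\,\overline{u'}(M',N')\ .
\]
This says that $\Delta^P(uu')=\Delta^P(u)\Delta^P(u')$, because the exponents of $\vv$ agree by bilinearity:
\begin{multline*}
\langle M''+N'',M'+N'\rangle-\langle M,N\rangle+2\langle M',N''\rangle\\
=\langle M'',M'\rangle+\langle N'',N'\rangle-\langle M'',N''\rangle-\langle M',N'\rangle+(N'',M')\ .
\end{multline*}

Next let $N\subseteq V$, with $V\in\Tcal_P$ and $N\in\Tcal_Q$ for some $Q\supseteq P$. The arrows in $Q\setminus P$ are bijective on $V$, hence injective on $N$. So $\jump_P(\dim N)\geq0$, with equality exactly when $N$, and therefore also $V/N$, lies in $\Tcal_P$. This proves \eqref{eq:stable}. The last assertion follows as in Section~\ref{sec:limitcoproduct}.
\end{proof}

\subsection{The composition subalgebra}

\begin{proof}[Proof of Theorem~\ref{thm:hall}(1),(2)]
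The presentation of $\U^{\geq}(A)=\bigcup_P\U_P^{\geq}$ follows from Proposition~\ref{prop:presentation}.

Let $I,J$ be consecutive, and put $x=1_{\Scal_I}$, $y=1_{\Scal_J}$ and $z=1_{\Scal_{I\cup J}}$. We may compute products in $\Tcal_P$, where $P$ consists of the three endpoints. An object of $\Tcal_P$ supported on $I\cup J$ is a single linear map, and counting lines gives
\begin{align*}
xy&=\vv^{-1}(z+1_{\Scal_I\oplus\Scal_J})\ ,&xz&=q\,1_{\Scal_I\oplus\Scal_{I\cup J}}\ ,&zy&=q\,1_{\Scal_J\oplus\Scal_{I\cup J}}\ ,\\
yx&=1_{\Scal_I\oplus\Scal_J}\ ,&zx&=\vv\,1_{\Scal_I\oplus\Scal_{I\cup J}}\ ,&yz&=\vv\,1_{\Scal_J\oplus\Scal_{I\cup J}}\ .
\end{align*}
So the elements $\vv^{1/2}1_{\Scal_J}$ satisfy the join relations and the Serre relations \eqref{eq:serre}. If instead $\overline I\cap\overline J=\emptyset$, then $xy=1_{\Scal_I\oplus\Scal_J}=yx$.

For every finite $P\subseteq A$ with $|P|\geq3$, we thus get a homomorphism $\phi\colon\U_P^{\geq}\to\Hbf(P)$. By the join relations, it sends $E_J$ to $\vv^{1/2}1_{\Scal_J}$ for every $P$-interval $J$. It commutes with $\Delta^P$, because $\Scal_I$ is simple in $\Tcal_P$ when $I$ is an arc. By Corollary~\ref{cor:criterion}, it is injective on $\U_P^+$, and hence on $\U_P^{\geq}=\U_P^+\otimes\K[\Lambda_P]$. These maps glue to an embedding $\phi\colon\U^{\geq}(A)\to\Hbf(A)$. It commutes with $\tD$, since \eqref{eq:stable} holds on both sides. This proves (1).

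By definition, $\Cbf_n$ is generated by the $K_f$, $f\in\Lambda_{P_n}$, and the characteristic functions of the simple objects of $\Tcal_{P_n}$. So it is the image under $\phi$ of $\U_{P_n}^{\geq}\subset\U(S^1_\Q)$, for every $n\geq2$. Pullback is the inclusion $\Hbf(P_n)\subseteq\Hbf(P_{kn})$, and (2) follows.
\end{proof}

\begin{remark}
The subalgebra generated by the $1_{\Scal_J}$ is spanned by $\Q$-valued functions, on which Green's pairing is positive definite. So the pairing is nondegenerate on this subalgebra. The nondegeneracy asserted in \cite{SS} must be read in this sense, since $K_f-1$ lies in the radical when $f$ is constant.
\end{remark}

\subsection{The reduced Drinfeld double}

Identify $\Cbf(A)$ with $\U^{\geq}(A)$. Its reduced double $\Dbf(A)$ is generated by two copies $x\mapsto x^\pm$ of this algebra. The relations are $K_f^+K_f^-=1$ and, in Sweedler's notation for $\tD$,
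\[
R(x,y)\colon\qquad\sum x_1^-\,y_2^+\,(x_2,y_1)_G=\sum y_1^+\,x_2^-\,(x_1,y_2)_G\ .
\]
The coproduct is $\tD$ on the positive copy and its opposite on the negative copy.

\begin{proof}[Proof of Theorem~\ref{thm:hall}(3)]
Let $x,y\in\U_P^{\geq}$. By \eqref{eq:stable} we have
\[
\jump_P(\deg x_2)\geq0\ ,\qquad\jump_P(\deg y_1)=-\jump_P(\deg y_2)\leq0\ .
\]
The pairing $(x_2,y_1)_G$ vanishes unless $\deg x_2=\deg y_1$. So no $P$-positive term contributes to the left side of $R(x,y)$, and by symmetry none contributes to the right side. Both sums are therefore finite, and $R(x,y)$ is the corresponding relation of $\Dbf(P)$. Hence $\Dbf(A)=\varinjlim\Dbf(P)$.

It remains to recall Drinfeld's identification of $\Dbf(P)$. Let $W\subseteq\U_P^{\geq}$ be a subcoalgebra. If $R(x,y)$ and $R(x',y)$ hold for all $y\in W$, then so does $R(xx',y)$:
\begin{align*}
\sum x_1^-{x'_1}^-y_3^+\,(x_2,y_1)_G(x'_2,y_2)_G
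&=\sum x_1^-y_2^+{x'_2}^-\,(x_2,y_1)_G(x'_1,y_3)_G\\
&=\sum y_1^+x_2^-{x'_2}^-\,(x_1,y_2)_G(x'_1,y_3)_G\ .
\end{align*}
The same is true with the two arguments exchanged. The $K_f$ and the $E_I$, for $I$ an arc, span a subcoalgebra which generates $\U_P^{\geq}$. So it suffices to impose $R$ on these elements.

Put $E_I=E_I^+$, $F_I=-E_I^-$ and $K_f=K_f^+$. When one argument is some $K_f$, the relation $R$ repeats one of the relations \eqref{eq:K}. For arcs $I,J$ we have $(E_I,E_J)_G=\delta_{I,J}/(\vv-\vv^{-1})$, so $R(E_I,E_J)$ reads
\[
E_I^-E_J^++\frac{\delta_{I,J}\,K_I^-}{\vv-\vv^{-1}}=E_J^+E_I^-+\frac{\delta_{I,J}\,K_I^+}{\vv-\vv^{-1}}\ ,
\]
which is \eqref{eq:EF}. Thus $x^+\mapsto x$, $x^-\mapsto\omega(x)$ is an isomorphism $\Dbf(P)\to\U_P$. These isomorphisms are compatible as $P$ grows, and give $\Dbf(A)\simeq\U(A)$. The coproducts correspond, because $\omega$ exchanges $\tD$ with its opposite.
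\end{proof}

\section{Comparison with $\U_\vv(\slh(+\infty))$ and $\U_\vv(\slh(\infty))$}\label{sec:comparison}

Number the Chevalley generators of $\U_\vv(\slh(n))$ cyclically from $1$ to $n$. In \cite[Section~7]{SS}, $\U_\vv(\slh(+\infty))$ and $\U_\vv(\slh(\infty))$ are defined as the direct limits of these algebras along steps $n\to n+1$ and $n\to n+2$ respectively. On generators, the two steps are
\begin{align*}
E_i&\mapsto E_i\quad(i<n)\ ,&E_n&\mapsto\{E_n,E_{n+1}\}\ ,\\
E_i&\mapsto E_{i+1}\quad(i<n)\ ,&E_n&\mapsto\{E_{n+1},\{E_{n+2},E_1\}\}\ ,
\end{align*}
with the corresponding formulas for the $F_i$ and $K_i$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}(4)]
Choose a strictly increasing sequence $(\alpha_i)_{i\in\Z}$ of rational numbers in $]0,1[$. Number the arcs of $P=\{\alpha_r,\dots,\alpha_s\}$ so that $[\alpha_s,\alpha_r[$ comes last. The first step above is the subdivision map which adds $\alpha_{s+1}$ to $P$. The second adds both $\alpha_{s+1}$ and $\alpha_{r-1}$. Hence
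\[
\U_\vv(\slh(+\infty))\simeq\U(\{\alpha_i\mid i\geq0\})\ ,\qquad\U_\vv(\slh(\infty))\simeq\U(\{\alpha_i\mid i\in\Z\})\ .
\]
Both algebras embed in $\U(S^1_\Q)$ by Theorem~\ref{thm:limit}(2).
\end{proof}

\begin{thebibliography}{ASS}

\bibitem[AS]{AS} A.~Appel and F.~Sala, \emph{Quantization of continuum Kac--Moody algebras}, arXiv:1903.01413.

\bibitem[ASS]{ASS} A.~Appel, F.~Sala and O.~Schiffmann, \emph{Continuum Kac--Moody algebras}, arXiv:1812.08528.

\bibitem[BV]{BV} N.~Borne and A.~Vistoli, \emph{Parabolic sheaves on logarithmic schemes}, Adv. Math. \textbf{231} (2012).

\bibitem[BS]{BS} I.~Burban and O.~Schiffmann, \emph{The composition Hall algebra of a weighted projective line}, J. Reine Angew. Math. \textbf{679} (2013).

\bibitem[F]{F} X.~Fang, \emph{On defining ideals and differential algebras of Nichols algebras}, arXiv:1104.0973.

\bibitem[GK]{GK} O.~Gabber and V.~G.~Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. (N.S.) \textbf{5} (1981).

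\bibitem[G]{G} J.~A.~Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995).

\bibitem[HS]{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[H]{H} D.~Hernandez, \emph{Representations of quantum affinizations and fusion product}, Transform. Groups \textbf{10} (2005), arXiv:math/0312336.

\bibitem[Li]{Li} Y.~Li, \emph{Quantum groups and edge contractions}, arXiv:2308.16306.

\bibitem[L1]{L1} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[L2]{L2} G.~Lusztig, \emph{Canonical bases and Hall algebras}, in: Representation theories and algebraic geometry, Kluwer, 1998.

\bibitem[R]{R} C.~M.~Ringel, \emph{The composition algebra of a cyclic quiver}, Proc. London Math. Soc. (3) \textbf{66} (1993).

\bibitem[Ro]{Ro} M.~Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. \textbf{133} (1998).

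\bibitem[SS]{SS} F.~Sala and O.~Schiffmann, \emph{The circle quantum group and the infinite root stack of a curve}, with an appendix by T.~Kuwagaki, Selecta Math. (N.S.) \textbf{25} (2019), arXiv:1711.07391.

\bibitem[S]{S} O.~Schiffmann, \emph{Lectures on Hall algebras}, arXiv:math/0611617.

\bibitem[TV]{TV} M.~Talpo and A.~Vistoli, \emph{Infinite root stacks and quasi-coherent sheaves on logarithmic schemes}, Proc. London Math. Soc. (3) \textbf{116} (2018).

\bibitem[X]{X} J.~Xiao, \emph{Drinfeld double and Ringel--Green theory of Hall algebras}, J. Algebra \textbf{190} (1997).

\end{thebibliography}

\end{document}
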